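\documentclass[aps,nofootinbib,prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{A sharp laboratory criterion for quantum superposition of geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Gravitational entanglement of two masses has been proposed as evidence for a superposition of spacetime geometries, but some theories with a classical geometry entangle as well. We determine how much of the quantum prediction a classical geometry can imitate. If in each run the phases of the particles are given by proper times in one geometry, the gravitational phase and the two fringe visibilities obey a simple inequality. The response of the geometry to matter is left arbitrary: it may be random, nonlocal, nonlinear, discontinuous and non-Markovian. The inequality is optimal. When it holds, a classical mixture of geometries reproduces exactly the quantum evolution with independent dephasing, entanglement included. When it fails, the violation gives a tight lower bound on the \emph{difference between the superposed proper times}. The known bound for continuous Markovian theories is its small-noise limit, and does not hold in general.
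\end{abstract}

\maketitle

\section{Introduction}

Two masses, each sent along the two arms of an interferometer, can become entangled through their mutual attraction. This is the effect proposed by Bose \emph{et al.}~\cite{Bose} and by Marletto and Vedral \cite{MV} (BMV). If two particles of mass $m$ spend a time $t$ at a distance $d$ in one of the four branches, and are far apart in the other three, that branch gains the phase
\be
\Phi=\frac{Gm^2t}{\hbar d}=\frac{ct}{d}\Big(\frac{m}{m_{Planck}}\Big)^2 .
\label{bmv}
\ee
Christodoulou and Rovelli \cite{CR} traced this phase to a difference of proper time between the branches,
\be
|\delta s|=\frac{\hbar\,\Phi}{mc^2}=\frac{Gmt}{dc^2},
\label{delay}
\ee
and concluded that detecting the effect would be evidence for a quantum superposition of geometries.

Their computation, later extended to include retardation \cite{Local}, shows that a superposition of geometries produces the effect. To draw the conclusion from data one needs the converse: a classical geometry must be unable to produce the same data. The usual argument is that a classical mediator cannot entangle \cite{Bose,MV,GGS}. But this rests on a notion of locality that a theory of gravity need not satisfy \cite{DiBiagio}, and the Di\'osi-Penrose model, in which gravity is classical, does entangle \cite{TN,AC,LP}. Trillo and Navascu\'es \cite{TN} therefore asked for tests that address all classical-quantum models together. The answers given so far \cite{Fabiano,Braccini,LP} assume a Newtonian master equation without memory.

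Here we give an answer that assumes no equation of motion for the geometry. Sort the runs according to the arm in which particle 2 is found, and look at the interference of particle 1. There are two fringe patterns, with mean visibility $v_1$, displaced from one another by an angle $\Phi_1$. Exchanging the roles of the particles defines $v_2$ and $\Phi_2$. Let $\Phi\in[0,\pi]$ be the mean size of the two displacements; quantum gravity predicts \eqref{bmv} for both. We prove that if each run takes place in a single classical geometry, in the sense defined in Section \ref{classical}, then
\be
v_1v_2\,\sin\!\big(\min\{\Phi,\tfrac\pi2\}\big)\le\sqrt{(1-v_1^2)(1-v_2^2)} .
\label{main}
\ee
We also prove that whenever \eqref{main} holds, a classical mixture of geometries reproduces the BMV evolution with independent dephasing, for all initial states and all final measurements. Thus \emph{the dephased BMV effect requires a superposition of geometries if and only if it violates \eqref{main}}. The amount of violation tells how much of the proper time difference \eqref{delay} the data establish.

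We first explain why entanglement is not the right criterion and compare \eqref{main} with the known bounds. We then give the derivations, extend the argument to wave packets, and discuss some objections.

\section{General considerations}

\subsection{Entanglement from a classical geometry}

Label the arms of the two interferometers by $a=\pm1$ and $b=\pm1$, with $|{++}\rangle$ the branch in which the particles are close. Imagine that geometry is always definite, and that all it registers is whether the particles are close or not. Give no phase to any branch. The equal superposition of the four branches then turns into
\be
\rho=\tfrac14|{++}\rangle\langle{++}|+\tfrac14|\chi\rangle\langle\chi|,
\label{example}
\ee
where $|\chi\rangle=|{+-}\rangle+|{-+}\rangle+|{--}\rangle$. The partial transpose of \eqref{example} has the eigenvalue $(1-\sqrt3)/4<0$, so the particles are entangled \cite{PPT}. Yet no two geometries have interfered.

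There are thus two ways of entangling the particles. One changes the \emph{weights} of the branches, and a classical geometry can do this by acquiring information about the pair. The other gives the branches \emph{phases} that are not a sum of one term for each particle, and this is what needs two proper times along one arm. An entanglement witness is not designed to tell the two apart. Nor is it enough to see the fringes move. A classical geometry can learn something about the position of one particle and delay the other accordingly \cite{KTM}, and after averaging over runs this displaces the fringes too.

Learning a position costs visibility, however. The factor $\sqrt{1-v^2}$ in \eqref{main} is the largest which-path distinguishability compatible with visibility $v$ \cite{Englert}. The inequality gives the exact cost of a classical imitation of the phase.

\subsection{Known bounds}

That classical gravity must be noisy is an established idea \cite{KT,KTM,TD,Tradeoff}. Bounds that are free of assumptions on the time dependence are known when gravity acts by local operations and classical communication \cite{Lami}, but they leave out the entangling models. Other recent tests concern passive classical mediators, without measurement and feedback \cite{FV}, or mixtures of a specified set of proper time histories of a clock \cite{Zeng}.

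Three works come closest to ours. Fabiano \emph{et al.}~\cite{Fabiano} find the minimal noise of Galilean invariant, time-local models that do not entangle. Braccini \emph{et al.}~\cite{Braccini} show that continuous Markovian theories of classical gravity cannot entangle masses separated by a plane, in the collinear arrangement, unless the mass density is smeared. Layton and Panella \cite{LP} show that these theories do entangle in other arrangements, and trace this to a joint measurement followed by local feedback, a mechanism we use below. For the master equation
\be
\dot\rho=-i[S_{ij}Z_iZ_j,\rho]-\tfrac12J_{ij}[Z_j,[Z_i,\rho]],
\label{master}
\ee
where $Z_1=a$ and $Z_2=b$, they prove that a classical description exists if and only if $J\pm2S\succeq0$, and deduce $4S_{12}^2\le J_{11}J_{22}$. Since $\Phi=8|S_{12}|t$ and $v_i=e^{-2J_{ii}t}$, the last condition reads
\be
\Phi\le2\sqrt{\ln v_1\,\ln v_2}.
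\label{markov}
\ee

This is the leading term of \eqref{main} as $v_1,v_2\to1$. For all $0<v_1,v_2<1$, a classical geometry can go beyond it (as long as its right hand side is below $\pi$). At $v_1=v_2=1/\sqrt2$, for instance, \eqref{markov} allows only $\Phi\le\ln2$, while the model of Section \ref{mixing} produces any phase. A violation of \eqref{markov} excludes the classical models of the form \eqref{master}. A violation of \eqref{main} excludes a single geometry whatever its dynamics.

\subsection{The visibility required}

For equal visibilities, \eqref{main} is violated when
\be
v^2>\frac1{1+\sin\Phi}\quad(\Phi\le\tfrac\pi2),\qquad v^2>\frac12\quad(\Phi\ge\tfrac\pi2).
\label{equal}
\ee
Entanglement requires only $2v\sin(\Phi/2)>1-v^2$, as we recall in Section \ref{mixing}.

At the working point $\Phi=\pi$ of \cite{CR} the difference is large. Entanglement appears at $v=\sqrt2-1\simeq0.41$, but a classical geometry accounts for all the data up to $v=1/\sqrt2\simeq0.71$. The same visibility is enough at $\Phi=\pi/2$, so half the interaction time serves equally well.

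For small phases the two thresholds agree to first order, $1-v\simeq\Phi/2$. At $\Phi=0.1$ they are $0.951$ and $0.954$. In this regime, the relevant one for masses far below $m_{Planck}$, the stronger conclusion needs almost no additional coherence.

\section{General covariant treatment of the test}

\subsection{Classical geometry}
\label{classical}

As in \cite{CR}, we treat each arm as a narrow worldline, and suppose that nongravitational interactions between the particles are negligible.

Suppose that each run has one geometry $g$. By this we mean the whole spacetime history of the metric, together with the apparatus and any other classical variable of the theory. It is drawn from a probability measure $P$, about which we assume nothing. Let $s_{1a}[g]$ and $s_{2b}[g]$ be the proper times along the arms, from the splitting event to the recombination event. They are diffeomorphism invariant, and no weak-field or static limit is needed to define them. In the geometry $g$ the branch $ab$ has the phase
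\be
\phi_g(ab)=-\frac{c^2}{\hbar}\big(m_1s_{1a}[g]+m_2s_{2b}[g]\big).
\label{phase}
\ee
This is the rule used in \cite{CR} and tested in neutron interferometry \cite{COW}. The guiding fields add further one-particle terms, which change nothing below. The action of the geometry is common to the four branches and drops out.

The geometry may also be correlated with the branch. Knowing $g$ then changes the weights of the branches, and possibly reduces their coherence. The final state is
\begin{gather}
\rho=\int dP(g)\,\rho_g,\label{mixture}\\
\langle ab|\rho_g|a'b'\rangle=w_g(ab,a'b')\,e^{i\phi_g(ab)-i\phi_g(a'b')},
\label{form}
\end{gather}
where $w_g$ is \emph{any} density matrix with nonnegative entries. It may be maximally entangled.

This form covers the following theories.

(i) Theories that produce only separable states. These include local operations with classical communication, and mean-field gravity acting on a product state. A pure product state has one-particle phases only.

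(ii) Theories in which the mass density is monitored and the record sources the field. If $p(g|ab)$ is the likelihood of the record, the amplitude of a branch is multiplied by $\sqrt{p(g|ab)}\,e^{i\phi_g(ab)}$. A Gaussian $p$, white in time, gives the Tilloy-Di\'osi models \cite{TD}, with any spatial kernel and smearing. The Di\'osi-Penrose model is one of them, and adding a random potential to it gives the classical master equations of \cite{Braccini}. But $p$ may equally describe jumps or memory, or depend on the initial wave function.

(iii) The covariant path integrals that Oppenheim and Weller-Davies build from a real proto-action \cite{OWD}, evaluated on the four branches. Their exponent is $i$ times the difference of the matter actions on the ket and bra paths, plus real terms. The real terms give $w_g$ and $P$.

We need less than \eqref{form}. For any state define the four complex fringe amplitudes
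\be
f_b=2\langle{+}b|\rho|{-}b\rangle,\qquad h_a=2\langle a{+}|\rho|a{-}\rangle .
\ee
Each is measured by reading the arm of one particle and the interference of the other. The quantities of the Introduction are
\be
\begin{aligned}
v_1&=|f_+|+|f_-|,&\ \Phi_1&=\arg f_+-\arg f_-,\\
v_2&=|h_+|+|h_-|,&\ \Phi_2&=\arg h_+-\arg h_-,
\end{aligned}
\ee
with $\Phi_i\in(-\pi,\pi]$ and $\Phi=(|\Phi_1|+|\Phi_2|)/2$. If an amplitude vanishes, its argument can be chosen freely.

Write the fringe amplitudes of $\rho_g$ as
\be
f^g_b=F_b\,e^{i(\alpha+b\delta/2)},\qquad h^g_a=H_a\,e^{i(\beta+a\delta/2)},
\label{fringes}
\ee
where $F_b,H_a\ge0$, and $F_b,H_a,\alpha,\beta,\delta$ all depend on $g$. Every pure state has fringes of this form, with $\delta$ given by its branch phases:
\be
\delta=\phi({++})-\phi({+-})-\phi({-+})+\phi({--})\pmod{2\pi}.
\label{delta}
\ee
So every state admits a decomposition \eqref{mixture} with \eqref{fringes}. The states \eqref{form} also obey \eqref{fringes} and \eqref{delta}, and for the phases \eqref{phase} the four terms of \eqref{delta} cancel.

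We say that the experiment admits a \emph{single geometry} description if there is a decomposition with $\delta=0$ for every $g$. In words: once $g$ is given, the position of the fringes of each particle does not depend on the arm taken by the other.

\subsection{The inequality}

We allow for a nonzero $\delta$ from the start, since we shall need it in Section \ref{size}.

\smallskip
\noindent\textbf{Theorem 1.} \emph{Let $0\le\epsilon\le\pi/2$. Suppose that $\rho$ is a mixture of states with fringes \eqref{fringes} and $|\delta|\le\epsilon$, and that $\Phi_1,\Phi_2\in[\epsilon,\pi]$. Then}
\be
v_1v_2\sin\!\big(\min\{\Phi-\epsilon,\tfrac\pi2\}\big)\le\sqrt{(1-v_1^2)(1-v_2^2)}.
\label{general}
\ee
\emph{For $\epsilon=0$ no condition on $\Phi_1,\Phi_2$ is needed. Hence every single geometry description obeys \eqref{main}.}
\smallskip

The first step of the proof uses only positivity. Order the branches as $({++},{--})$, $({-+},{+-})$. The upper off-diagonal block of any density matrix $\sigma$ is then $M/2$, where
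\be
M=\begin{pmatrix}f_+&h_+\\ h_-^*&f_-^*\end{pmatrix}
\ee
contains its fringe amplitudes. For a $2\times2$ unitary $V$, the Hermitian matrix $W=\left(\begin{smallmatrix}0&V\\V^\dagger&0\end{smallmatrix}\right)$ squares to the identity. Therefore $\mathrm{Re}\,\mathrm{tr}(V^\dagger M)=\mathrm{tr}(\sigma W)\le1$. Taking for $V$ the unitary factor in the polar decomposition of $M$, we find that the two singular values of $M$ add up to at most one. The square of their sum is $\mathrm{tr}\,M^\dagger M+2|\det M|$. For the fringes \eqref{fringes} this gives
\be
N+2\,|F_+F_--H_+H_-|\le1,
\label{positivity}
\ee
where $N=F_+^2+F_-^2+H_+^2+H_-^2$.

The second step is to find a quantity whose bound survives the average over $g$. For two angles $\eta_1,\eta_2$ let
\be
I(\rho)=|f_++e^{i\eta_1}f_-|^2+|h_++e^{i\eta_2}h_-|^2 .
\ee
Setting $c_i=\cos(\eta_i-\delta)$, we have
\be
I(\rho_g)=N+2c_1F_+F_-+2c_2H_+H_- .
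\ee
If $c_1+c_2\le0$, this is at most $N+2c_1(F_+F_--H_+H_-)$, which is at most one by \eqref{positivity}. Now $I$ is a convex function of the state. So, if $c_1+c_2\le0$ for all $|\delta|\le\epsilon$, then
\be
I(\rho)\le1 .
\label{convex}
\ee

The last step is to choose the angles. Put
\be
\eta_1=\Phi_1+\omega+\kappa,\qquad\eta_2=\Phi_2+\omega-\kappa,
\ee
and $\Delta=(\Phi_1-\Phi_2)/2$. The condition on the angles becomes
\be
\cos(\Phi+\omega-\delta)\,\cos(\Delta+\kappa)\le0\quad\text{for }|\delta|\le\epsilon .
\label{condition}
\ee
For $x,y\ge0$ we have $|x+ye^{i\psi}|\ge(x+y)|\cos(\psi/2)|$. Hence \eqref{convex} implies
\be
v_1^2\cos^2\frac{\omega+\kappa}2+v_2^2\cos^2\frac{\omega-\kappa}2\le1 .
\label{family}
\ee

Suppose that $\Phi-\epsilon\ge\pi/2$, and take $\omega=\kappa=0$. Then $\Phi-\delta\in[\pi/2,3\pi/2]$ and $|\Delta|\le\pi/2$, so \eqref{condition} holds. We get $v_1^2+v_2^2\le1$, which is \eqref{general} in this case.

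Otherwise take $\omega=\pi/2-(\Phi-\epsilon)\in(0,\pi/2]$. Again the first angle in \eqref{condition} lies in $[\pi/2,3\pi/2]$. Since $\Phi_1,\Phi_2\ge\epsilon$, we have $|\Delta|\le\Phi-\epsilon=\pi/2-\omega$, so \eqref{condition} holds for every $|\kappa|\le\omega$. With $v_\pm=v_1^2\pm v_2^2$, \eqref{family} reads
\be
v_+\cos\omega\cos\kappa-v_-\sin\omega\sin\kappa\le2-v_+ .
\ee
Because $|v_-|\le v_+$, the left hand side attains its maximum over all $\kappa$ within $|\kappa|\le\omega$. This maximum is $(v_+^2-4v_1^2v_2^2\sin^2\omega)^{1/2}$. Squaring gives
\be
v_1^2v_2^2\cos^2\omega\le(1-v_1^2)(1-v_2^2),
\ee
and $\cos\omega=\sin(\Phi-\epsilon)$. This is \eqref{general}.

When $\epsilon=0$, we may replace $\alpha$ by $-\alpha$ for every $g$. This reverses the sign of $\Phi_1$ and preserves \eqref{fringes} and \eqref{positivity}, which is all that the last two steps use. The same goes for $\beta$ and $\Phi_2$. So the signs of the displacements do not matter, and the proof is complete.

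One member of the family \eqref{convex} is convenient in the laboratory. Take $\epsilon=0$ and $\eta_1=\eta_2=\pi/2$, and let $X,Y,Z$ be the Pauli matrices in the basis of the arms. Then
\begin{align}
\mathcal S&\equiv\langle X_1+X_2-Y_1Z_2-Z_1Y_2\rangle\nonumber\\
&=\mathrm{Re}\big[(1-i)(f_++if_-+h_++ih_-)\big]\le2,
\label{linear}
\end{align}
by the Cauchy-Schwarz inequality. The quantum prediction, given by \eqref{state} below, is $\mathcal S=(v_1+v_2)\sqrt{1+\sin\Phi}$, which reaches $2\sqrt2$. For equal visibilities and $\Phi\le\pi/2$ it exceeds $2$ exactly in the range \eqref{equal}.

This form also allows for memory between runs. After each recombination, choose one of the four signed terms of $\mathcal S$ at random and measure it. With a single geometry per run, the outcome is $+1$ with probability $\frac12+\frac18\mathcal S\le\frac34$, whatever happened earlier. The number of such outcomes in $n$ runs is then dominated by a binomial variable, and exceeds $n(\frac34+\xi)$ with probability at most $e^{-2n\xi^2}$ \cite{Hoeffding}.

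\subsection{Mixing spacetimes}
\label{mixing}

Up to one-particle phases, quantum gravity multiplies the branch $ab$ by $e^{iab\Phi/4}$. Let the two particles also dephase independently. The evolution then multiplies each element $\langle ab|\rho|a'b'\rangle$ by a number $C(ab,a'b')$. The matrix $C$ is Hermitian, with unit diagonal and
\be
\begin{gathered}
C({+}b,{-}b)=v_1e^{ib\Phi/2},\quad C(a{+},a{-})=v_2e^{ia\Phi/2},\\
C(ab,\bar a\bar b)=v_1v_2,
\end{gathered}
\label{channel}
\ee
where $\bar a=-a$ and $\bar b=-b$. We call this the dephased BMV evolution. It turns the equal superposition of the branches into
\begin{align}
\rho=\tfrac14\big[1&+v_1v_2X_1X_2+\cos\tfrac\Phi2\,(v_1X_1+v_2X_2)\nonumber\\
&-\sin\tfrac\Phi2\,(v_1Y_1Z_2+v_2Z_1Y_2)\big].
\label{state}
\end{align}

\smallskip
\noindent\textbf{Theorem 2.} \emph{Let $0\le v_1,v_2\le1$ and $0\le\Phi\le\pi$. The evolution \eqref{channel} is exactly reproduced by a single geometry model if and only if \eqref{main} holds. The model can be taken of type (ii), linear and trace preserving, with finitely many geometries.}
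\smallskip

Necessity is Theorem 1, applied to \eqref{state}. For sufficiency we use a joint, finite-strength version of the measurement and feedback scheme of \cite{KTM}.

Take four geometries $g_{jk}$, with $j,k=\pm1$. In $g_{jk}$ the proper times of the two arms differ so as to give particle 1 the relative phase $k\alpha$ and particle 2 the relative phase $j\beta$, where $\alpha$ and $\beta$ are now two fixed angles. A small bump in the lapse along one arm of each interferometer achieves this. Choose $\mu,\nu\ge0$ with $\mu+\nu\le\pi/2$, and let
\be
p(g_{jk}|ab)=\tfrac14(1+\sin u),\qquad u=ja\mu+kb\nu .
\ee
These probabilities add up to one. Since $|u|\le\pi/2$, we have $\sqrt{1+\sin u}=\cos\frac u2+\sin\frac u2$. So in $g_{jk}$ the amplitude of the branch $ab$ is multiplied by
\be
K_{jk}(ab)=\tfrac12\big(\cos\tfrac u2+\sin\tfrac u2\big)\,e^{i(ka\alpha+jb\beta)/2},
\ee
and the averaged evolution has $C(ab,a'b')=\sum_{jk}K_{jk}(ab)K^*_{jk}(a'b')$. The product of the two parentheses is $\cos\frac{u-u'}2+\sin\frac{u+u'}2$. Summing over $j$ and $k$ gives
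\begin{align}
C({+}b,{-}b)&=\cos\mu\cos\alpha+ib\sin\nu\sin\alpha,\nonumber\\
C(a{+},a{-})&=\cos\nu\cos\beta+ia\sin\mu\sin\beta,\nonumber\\
C(ab,\bar a\bar b)&=\cos\mu\cos\alpha\cos\nu\cos\beta\nonumber\\
&\quad+\sin\nu\sin\alpha\sin\mu\sin\beta .
\end{align}
The first two agree with \eqref{channel} if
\be
\begin{aligned}
\cos\mu\cos\alpha&=v_1\cos\tfrac\Phi2,&\sin\nu\sin\alpha&=v_1\sin\tfrac\Phi2,\\
\cos\nu\cos\beta&=v_2\cos\tfrac\Phi2,&\sin\mu\sin\beta&=v_2\sin\tfrac\Phi2.
\end{aligned}
\label{match}
\ee
The third then equals $v_1v_2$ automatically. Matching the fringes is thus enough to match the whole evolution.

It remains to solve \eqref{match}. Either visibility can be lowered at will by an independent random delay of either sign. This settles the case $\Phi=0$, and allows us to raise $v_2$ before solving.

If $v_1^2+v_2^2\le1$, raise $v_2$ until the sum is one. Then
\be
\cos\mu=\sin\nu=v_1,\qquad\alpha=\beta=\Phi/2
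\ee
solves \eqref{match} for every $\Phi$, with $\mu+\nu=\pi/2$.

If $v_1^2+v_2^2>1$ and $\Phi>0$, then \eqref{main} forces $\Phi<\pi/2$ and $0<v_1,v_2<1$. Raise $v_2$ until \eqref{main} is an equality. This means that, for some $\lambda>0$,
\be
v_1^{-2}=1+\lambda\sin\Phi,\qquad v_2^{-2}=1+\lambda^{-1}\sin\Phi .
\label{boundary}
\ee
Choose
\be
\tan^2\!\mu=\lambda\tan\tfrac\Phi2,\qquad\tan^2\!\nu=\lambda^{-1}\tan\tfrac\Phi2 .
\ee
Then $\tan\mu\tan\nu<1$, so $\mu+\nu<\pi/2$. An angle $\alpha$ solving the first line of \eqref{match} exists because
\be
\frac{\cos^2\frac\Phi2}{\cos^2\mu}+\frac{\sin^2\frac\Phi2}{\sin^2\nu}=1+\lambda\sin\Phi=v_1^{-2}.
\ee
The same computation with $\lambda\to1/\lambda$ gives $\beta$. This proves Theorem 2.

Let us compare with entanglement. The partial transpose of \eqref{state} commutes with $X_1X_2$, and its only eigenvalue that can be negative lies in the sector $X_1X_2=-1$. It is
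\be
\tfrac14\Big[1-v_1v_2-\sqrt{(v_1-v_2)^2+4v_1v_2\sin^2\tfrac\Phi2}\,\Big].
\ee
By the Peres-Horodecki criterion \cite{PPT}, the state is entangled if and only if
\be
4v_1v_2\sin^2\tfrac\Phi2>(1-v_1^2)(1-v_2^2).
\label{entangled}
\ee
Wherever \eqref{entangled} and \eqref{main} hold together, the particles are entangled and yet not even complete process tomography distinguishes the quantum prediction from a classical mixture of geometries.

\subsection{The size of the superposition}
\label{size}

When \eqref{main} fails, $\delta$ cannot vanish in all runs. Following \cite{CR}, read the position of a particle's fringes as the difference between the proper times along its two arms. Then $\hbar|\delta|/mc^2$ is the least amount by which this difference changes, within one run, between the two positions of the other particle. It is the quantity for which \cite{CR} predicts the value \eqref{delay}.

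Let $\epsilon_{\min}$ be the infimum of $\sup_g|\delta|$ over all decompositions \eqref{mixture} with \eqref{fringes}. This is the part of the phase that no classical variable can account for. For $v_1^2+v_2^2>1$ define
\be
\Phi_{cl}=\arcsin\frac{\sqrt{(1-v_1^2)(1-v_2^2)}}{v_1v_2}<\frac\pi2 .
\ee

\smallskip
\noindent\textbf{Theorem 3.} \emph{Any state with $v_1^2+v_2^2>1$ and $\Phi_1,\Phi_2\in[0,\pi]$ has}
\be
\epsilon_{\min}\ge\min\{\Phi-\Phi_{cl},\,\Phi_1,\,\Phi_2,\,\tfrac\pi2\}.
\label{lower}
\ee
\emph{For the state \eqref{state} with $0\le\Phi-\Phi_{cl}\le\pi/2$, one has exactly $\epsilon_{\min}=\Phi-\Phi_{cl}$.}
\smallskip

Indeed, suppose that $|\delta|\le\epsilon$ with $\epsilon$ smaller than the right hand side of \eqref{lower}. Then Theorem 1 applies, while $\min\{\Phi-\epsilon,\pi/2\}>\Phi_{cl}$, which contradicts \eqref{general}. For the equality, take the model of Theorem 2 for the phase $\Phi_{cl}$, and multiply each $K_{jk}(ab)$ by $e^{iab(\Phi-\Phi_{cl})/4}$. This produces \eqref{channel}, with $\delta=\Phi-\Phi_{cl}$ in every run.

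In this range, therefore, the predicted data establish that in some runs the superposed proper times differ by
\be
|\delta s|\ge\frac{\hbar}{mc^2}\,(\Phi-\Phi_{cl})=\frac{Gmt}{dc^2}\Big(1-\frac{\Phi_{cl}}{\Phi}\Big),
\ee
and they establish no more. As the visibilities approach one we recover \eqref{delay}, now as a consequence of the data. For $\Phi=\pi/2$ and $v_1=v_2=0.95$, the bound is $93\%$ of the predicted delay.

\subsection{Wave packets}

The same hypothesis constrains any number of masses with continuous coordinates $x=(x_1,\dots,x_n)$, provided that their motion during the interaction is negligible. The analogue of \eqref{form} is
\be
\rho_g(x,x')=w_g(x,x')\,e^{i\phi_g(x)-i\phi_g(x')},
\ee
with $w_g$ a real density matrix and $\phi_g(x)=\sum_i\phi_{g,i}(x_i)$. We assume that positions and momenta have finite second moments, and that $\sup|\phi''_{g,i}|$ has a finite average over $g$.

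Fix a real symmetric matrix $L$, and let $\Sigma$ be the covariance matrix of the commuting operators $p-Lx$. If $Lx$ is the linearised Newtonian impulse, $\Sigma$ is the spread of the momenta once this impulse is subtracted. Then
\be
\Sigma\pm\hbar(L-D)\succeq0,
\label{matrix}
\ee
where $D$ is the \emph{diagonal} matrix of the averages of $\hbar\phi''_{g,i}$.

To see this, diagonalise $w_g$. This writes $\rho$ as a mixture of wave functions $\psi=re^{i\phi_g}$ with $r$ real. Take a real vector $z$, let $q$ be the mean of $z\cdot(p-Lx)$ in $\rho$, and put $Q=z\cdot(\hbar\nabla\phi_g-Lx)-q$. Then
\begin{align}
&\big\|\big(z\cdot(p-Lx)-q\big)\psi\big\|^2=\int\big[Q^2r^2+\hbar^2(z\cdot\nabla r)^2\big]\nonumber\\
&\qquad\ge\pm\hbar\int Q\,z\cdot\nabla(r^2)=\mp\hbar\int r^2\,z\cdot\nabla Q .
\end{align}
The integration by parts is allowed because $r$, $Qr$ and $\nabla r$ are square integrable and $\nabla Q$ is bounded. Averaging gives $z^T\Sigma z\ge\pm\hbar\,z^T(L-D)z$, which is \eqref{matrix}.

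Equation \eqref{matrix} has the form of the condition $J\pm2S\succeq0$ of \cite{LP}. For second moments, then, that condition needs neither Markovian nor Gaussian dynamics. For two masses, add the inequality for $(z_1,z_2)$ to the one with the opposite sign for $(z_1,-z_2)$. The diagonal terms of $L-D$ cancel, leaving $\Sigma_{11}z_1^2+\Sigma_{22}z_2^2\ge2\hbar|L_{12}z_1z_2|$ for all $z$. With the Newtonian value of $L_{12}$ for displacements along the line of separation, this is
\be
\sqrt{\Sigma_{11}\Sigma_{22}}\ge\hbar|L_{12}|=\frac{2\hbar Gm^2t}{d^3}.
\ee
An inequality of this type is known for separable states \cite{Mancini}. When the initial momentum spread is negligible, it yields the noise threshold found in \cite{KT,Fabiano} for time-local models that do not entangle. Here it holds for all single geometry models, including those that entangle and those with memory.

\section{Objections and replies}

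It has been objected that the BMV phase follows from a direct Newtonian potential between the particles, with no need for a quantum field \cite{AH}. Such a potential gives $\delta\ne0$ and can violate \eqref{main}. No measurement on the particles can exclude it, since in this regime it makes the same predictions as quantum gravity. What a violation shows is that this potential cannot be the time dilation of one classical spacetime, however that spacetime is selected. One must then accept several geometries in one run, or add an interaction between the particles that bypasses the metric. The second option includes exchange of matter \cite{Aziz}, and monitoring by probes correlated so as to imprint a two-body phase \cite{LP}. This is where the assumption of \cite{CR} that general relativity holds enters our argument. We keep the part that says how matter responds to geometry, and drop the part that says how geometry responds to matter.

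One may also object that the entangling classical models hide nonlocal or quantum resources, and so should not count as classical \cite{FVM}. A violation of \eqref{main} excludes them in either case. The conclusion of the experiment then no longer depends on this debate.

Conversely, the four geometries of Section \ref{mixing} may look contrived. They are a model of one experiment, and we do not claim that they solve field equations. Further assumptions, such as a Markovian law valid for all durations and separations, give stronger bounds on narrower classes of theories \cite{Braccini,LP}. Theorem 2 shows that without further assumptions no better test exists for the evolution \eqref{channel}. For other kinds of noise Theorem 1 remains valid, though other measurements might then do better.

Finally, the test is not device independent. It assumes that the particles have a density matrix once the geometry is given, and that the final measurements are the intended ones. Hybrid theories that do not provide such a density matrix (see \cite{HR}) fall outside it. On the other hand, the test needs no model of the noise in the laboratory. Dephasing of either particle can be absorbed in $P$ and $w_g$, so the visibilities in \eqref{main} are the raw ones.

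In short, a classical geometry can entangle two masses and can displace their fringes, but it cannot do the latter while keeping the fringes sharper than \eqref{main} allows. Fringes sharper than this would show that the particles did not travel in any one classical geometry.

\begin{thebibliography}{99}

\bibitem{Bose} S.~Bose \emph{et al.}, Phys. Rev. Lett. \textbf{119}, 240401 (2017).

\bibitem{MV} C.~Marletto and V.~Vedral, Phys. Rev. Lett. \textbf{119}, 240402 (2017).

\bibitem{CR} M.~Christodoulou and C.~Rovelli, ``On the possibility of laboratory evidence for quantum superposition of geometries,'' Phys. Lett. B \textbf{792}, 64 (2019), arXiv:1808.05842.

\bibitem{Local} M.~Christodoulou, A.~Di Biagio, M.~Aspelmeyer, \v C.~Brukner, C.~Rovelli and R.~Howl, Phys. Rev. Lett. \textbf{130}, 100202 (2023).

\bibitem{GGS} T.~D.~Galley, F.~Giacomini and J.~H.~Selby, Quantum \textbf{6}, 779 (2022).

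\bibitem{DiBiagio} A.~Di Biagio, ``Gravity-induced entanglement is not a theory-independent witness of nonclassicality of the gravitational field,'' arXiv:2511.02683.

\bibitem{TN} D.~Trillo and M.~Navascu\'es, Phys. Rev. D \textbf{111}, L121101 (2025), arXiv:2411.02287.

\bibitem{AC} O.~Angeli and M.~Carlesso, Phys. Rev. D \textbf{112}, 024047 (2025).

\bibitem{LP} I.~Layton and E.~Panella, ``Entanglement on a plate, served by classical gravity,'' arXiv:2612.39828.

\bibitem{Fabiano} G.~Fabiano, T.~Fujita, A.~Matsumura and D.~Carney, ``Minimal noise in non-quantized gravity,'' arXiv:2603.26075.

\bibitem{Braccini} L.~Braccini, E.~Panella, A.~Serafini, S.~Bose and J.~Oppenheim, ``Millimetre-scale experiments can test the quantum nature of spacetime,'' arXiv:2611.38148.

\bibitem{PPT} A.~Peres, Phys. Rev. Lett. \textbf{77}, 1413 (1996); M.~Horodecki, P.~Horodecki and R.~Horodecki, Phys. Lett. A \textbf{223}, 1 (1996). A two-qubit state is entangled if and only if its partial transpose has a negative eigenvalue.

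\bibitem{KTM} D.~Kafri, J.~M.~Taylor and G.~J.~Milburn, New J. Phys. \textbf{16}, 065020 (2014).

\bibitem{Englert} B.-G.~Englert, Phys. Rev. Lett. \textbf{77}, 2154 (1996).

\bibitem{KT} D.~Kafri and J.~M.~Taylor, ``A noise inequality for classical forces,'' arXiv:1311.4558.

\bibitem{TD} A.~Tilloy and L.~Di\'osi, Phys. Rev. D \textbf{93}, 024026 (2016); Phys. Rev. D \textbf{96}, 104045 (2017).

\bibitem{Tradeoff} J.~Oppenheim, C.~Sparaciari, B.~\v Soda and Z.~Weller-Davies, Nat. Commun. \textbf{14}, 7910 (2023).

\bibitem{Lami} L.~Lami, J.~S.~Pedernales and M.~B.~Plenio, Phys. Rev. X \textbf{14}, 021022 (2024).

\bibitem{FV} T.~Feng and V.~Vedral, ``Non-classical gravitational phase signatures under strong decoherence,'' arXiv:2611.12229.

\bibitem{Zeng} S.~Zeng, ``Certifying nonclassical proper-time histories with a quantum clock,'' arXiv:2606.12755.

\bibitem{COW} R.~Colella, A.~W.~Overhauser and S.~A.~Werner, Phys. Rev. Lett. \textbf{34}, 1472 (1975).

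\bibitem{OWD} J.~Oppenheim and Z.~Weller-Davies, ``Covariant path integrals for quantum fields back-reacting on classical space-time,'' arXiv:2302.07283.

\bibitem{Hoeffding} W.~Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).

\bibitem{Mancini} S.~Mancini, V.~Giovannetti, D.~Vitali and P.~Tombesi, Phys. Rev. Lett. \textbf{88}, 120401 (2002).

\bibitem{AH} C.~Anastopoulos and B.-L.~Hu, arXiv:1804.11315.

\bibitem{Aziz} J.~Aziz and R.~Howl, Nature \textbf{646}, 813 (2025); for criticism see C.~Marletto, J.~Oppenheim, V.~Vedral and E.~Wilson, arXiv:2511.07348.

\bibitem{FVM} T.~Feng, V.~Vedral and C.~Marletto, Phys. Rev. D \textbf{113}, 104055 (2026), arXiv:2503.19774.

\bibitem{HR} M.~J.~W.~Hall and M.~Reginatto, J. Phys. A \textbf{51}, 085303 (2018), arXiv:1707.07974.

\end{thebibliography}
\end{document}
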